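\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\bC}{\mathbb C}\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bV}{\mathbb V}\newcommand{\bU}{\mathbb U}\newcommand{\bT}{\mathbb T}
\newcommand{\sE}{\mathscr E}\newcommand{\sF}{\mathscr F}\newcommand{\sG}{\mathscr G}
\newcommand{\sM}{\mathscr M}\newcommand{\sO}{\mathscr O}\newcommand{\sT}{\mathscr T}
\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}\newcommand{\fh}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rank}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cox}{cox}\DeclareMathOperator{\End}{End}

\begin{document}
\title[Unpolarized Arakelov inequalities]{Arakelov Type Inequalities for unpolarized families of K\"ahler manifolds}
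\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study families $Y\to X$ of compact K\"ahler $n$-folds over a projective base, without assuming a relative K\"ahler class or the existence of minimal models.
\begin{itemize}
\item {\bf Arakelov inequality:} It holds for all movable classes, with the classical constant $\frac n2$ replaced by $\frac n2+\binom e2$, where $e$ is the algebraic codimension of $Y$. The classical constant fails. The new one is attained for $e=2$ and $n$ even, and its leading term is optimal.
\item {\bf Hyperbolicity:} If the determinant of a pluricanonical direct image is big after semistable reduction, the base is of log general type.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}
We work over $\bC$. Let $f:Y\to X$ be a proper surjective holomorphic map of relative dimension $n\geq1$ from a connected complex manifold to a smooth projective variety. Let $D\subset X$ be a reduced simple normal crossing divisor such that $f$ is a submersion over $X^o:=X\backslash D$. Two of the statements that grew out of the work of Par\v{s}in and Arakelov on the Shafarevich conjecture make sense in this generality.
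\begin{description}
\item[Hyperbolicity] Positivity of the sheaves $f_\ast(\omega_{Y/X}^{\otimes k})$ forces $K_X+D$ to be big.
\item[Arakelov type inequality] The slopes of these sheaves are bounded above in terms of $K_X+D$.
\end{description}

For projective semistable families over a curve, Viehweg-Zuo \cite{VZ1,VZ2} and M\"oller-Viehweg-Zuo \cite{MVZ} obtain the sharp bound $\frac{kn}2\deg(K_X+D)$. Over higher dimensional bases, hyperbolicity is proved by Campana-P\u{a}un \cite{CP} and Popa-Schnell \cite{PoS}, and inequalities are given by Kov\'acs-Taji \cite{KT}. Our starting point is Shentu's theorem \cite[Theorem 1.1]{Sh1}, which proves both statements when $f$ is a K\"ahler submersion over $X^o$. Its constant is $\frac n2$ for complete intersection classes and $n$, with an error term, for movable classes. For projective families this has since been extended to pairs \cite{Sh2} and sharpened by Xu \cite{Xu} and Pfammatter \cite{Pf}. Strictness over curves is studied by Hu-L\"u-Zuo \cite{HLZ}.

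In all these works $f$ is {\bf polarized}: some flat section of $R^2f_\ast\bR$ on $X^o$ is a K\"ahler class on each fiber. This is the source of the curvature properties on which the proofs rest. A family of K\"ahler manifolds need not be polarized, and then these properties fail, as twistor families show. See Philippe \cite{Ph} for hyperbolicity properties of unpolarized hyperk\"ahler families. The aim of this paper is to remove the polarization from Shentu's theorem.

\subsection{The main theorem}
Let $a(Y)$ be the algebraic dimension of $Y$, and put $e:=\dim Y-a(Y)$. Then $0\leq e\leq n$. For a movable class $\alpha$ and a torsion free sheaf $\sF$ put
$$\tau_\alpha(\sF):=\max_{0\subseteq\sG\subseteq\sF}\frac{c_1(\sG)\cdot\alpha}{\rk\sG+1},\qquad\tau_\alpha:=\tau_\alpha(\Omega_X(\log D)).$$
Let $R_f\subset D$ be the ramified divisor of $f$ (\S\ref{sec_ss}). It is zero if $f$ is strictly semistable in codimension one.

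\begin{thm}\label{thm_main}
Assume that every fiber of $f$ over $X^o$ is K\"ahler. Put
$$c:=\frac n2+\binom e2,$$
or $c:=\frac n2$ if $f$ is polarized. Then the following hold.
\begin{enumerate}
\item If $\det\wt f_\ast(\omega_{\wt Y/\wt X}^{\otimes k})$ is big for some $k\geq1$ and some strictly semistable reduction $\wt f:\wt Y\to\wt X$ of $f$ in codimension one, then $K_X+D$ is big.
\item For $k,r\geq1$, every nonzero subsheaf $W\subset f_\ast(\omega_{Y/X}^{\otimes k})^{\otimes r}$ and every movable class $\alpha$ satisfy
\begin{align}\label{eq_tau}
\mu_\alpha(W)\leq rk\,(2c\,\tau_\alpha+R_f\cdot\alpha).
\end{align}
In particular, if $K_X+D$ is pseudo-effective, then\footnote{Normal crossings are needed here. Pull back a semistable rational elliptic surface with four singular fibers by a projection $\mathbb P^2\dashrightarrow\mathbb P^1$. Then $D$ consists of four concurrent lines and $c_1(f_\ast\omega_{Y/X})=K_X+D$.}
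\begin{align}\label{eq_K}
\mu_\alpha(W)\leq rk\,\big(c\,(K_X+D)+R_f\big)\cdot\alpha.
\end{align}
\end{enumerate}
\end{thm}

We always have $c\leq n^2/2$. If the very general fiber has Kodaira dimension $\kappa\geq0$, the relative Iitaka map shows that $e\leq n-\kappa$. If $K_X+D$ is nef and big and $\alpha=(K_X+D)^{d-1}$ with $d=\dim X$, then $\Omega_X(\log D)$ is semistable and $\tau_\alpha=(K_X+D)^d/(d+1)$. For polarized $f$, (\ref{eq_tau}) then gives the coefficient $\frac n{d+1}$ of \cite{Xu,Pf}. The main new content is the unpolarized case.

\subsection{The size of the constant}
The additional term in $c$ is necessary.

\begin{thm}\label{thm_examples}
There are smooth families $f:Y\to C$ of compact K\"ahler $n$-folds over projective curves of genus at least two, with $f_\ast\omega_{Y/C}$ a line bundle, of each of the following kinds.
\begin{enumerate}
\item For each even $n$, a family with $e=2$ and $\deg f_\ast\omega_{Y/C}=(\frac n2+1)\deg K_C$.
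\item For $2\leq j\leq n$, a family with $e\leq j$ and $\deg f_\ast\omega_{Y/C}=\big(\binom j2+\lfloor\frac{n-j}2\rfloor\big)\deg K_C$.
\end{enumerate}
\end{thm}

Thus both inequalities of \cite[Theorem 1.1]{Sh1} fail without a polarization. The best constant in (\ref{eq_K}) depending only on $n$ equals $2$ for $n=2$, and lies between $\frac{n^2-n}2$ and $\frac{n^2}2$ in general. We do not know whether $c$ is exactly optimal for $e\geq3$ (Remark \ref{rmk_gap}), and we do not treat non-K\"ahler fibers.

The proof starts from the cyclic cover of Viehweg-Zuo. We write the relevant part of its cohomology as the tensor product of a polarized variation and an unpolarized one. The second factor has no singularities over $X^o$, so it can be estimated as a flat bundle. The main point is that each simple factor of its structure group is either small in terms of $e$, or of type $SO(3,q)$.

Section 2 contains the estimates for unpolarized variations, and Section 3 proves the dichotomy for the structure group. In Section 4 we construct the tensor decomposition and prove a meta Arakelov inequality. Theorem \ref{thm_main} is deduced in Section 5 and the examples are given in Section 6.

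{\bf Notations:}
\begin{itemize}
\item A curve class is movable if it is nonnegative on effective divisors. Torsion is discarded from tensor products and pullbacks. Harder-Narasimhan (HN) filtrations exist for movable classes, and tensor products of semistable sheaves are semistable \cite{GKP}.
\item If $\mu_1\geq\mu_2\geq\cdots$ are the HN slopes of $\sF$, repeated according to rank, then $\tau_\alpha(\sF)=\max_{j\geq0}\frac{\mu_1+\dots+\mu_j}{j+1}$. In particular $\max(\mu_1,0)\leq2\tau_\alpha(\sF)$.
\item Under a generically finite map $\psi$ of smooth projective varieties we replace $\alpha$ by $\psi^\ast\alpha/\deg\psi$. This preserves slopes and, by Galois descent, semistability.
\item Simple roots $\gamma_j$ and fundamental weights $\varpi_j$ are numbered as in Bourbaki. We write $2\rho^\vee$ for the sum of the positive coroots and $\cox$ for the Coxeter number.
\end{itemize}

\section{Unpolarized variations of Hodge structure}
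\subsection{Conventions}\label{sec_conv}
A {\bf variation} is a complex variation of Hodge structure, not necessarily polarizable. Its Higgs field is denoted by $\theta$. Its {\bf level} $\ell$ is the difference between the largest and the smallest $p$ with $H^{p,q}\neq0$, and its {\bf top piece} is the one with largest $p$. The {\bf Hodge circle} acts on $H^{p,q}$ by $z^{p-q}$, $|z|=1$.

For unipotent local monodromy along a simple normal crossing divisor we use Deligne's canonical extension. It is an exact tensor functor, commutes with pullback, and has $c_1=0$.

If the variation is moreover polarized, the Hodge filtration extends, and the graded bundle is a logarithmic Higgs bundle containing all sections of bounded Hodge norm \cite{Sch}. On a projective base, a generically $\theta$-stable subsheaf of this Higgs bundle has degree $\leq0$ on every movable class. Indeed, its determinant is killed by the Higgs field of an exterior power, so its dual is pseudo-effective \cite{Zuo,Bru}.

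\subsection{The degree of the top piece}
Let $S$ be a semisimple adjoint real algebraic group with Lie algebra $\fs$. An {\bf $S$-variation} on $X^o$ consists of a homomorphism $\pi_1(X^o)\to S(\bR)^0$ and an equivariant family of circles in $S(\bR)$, parametrized by the universal cover. We require that they make every representation of $S_\bC$ a variation of weight $0$, and that the circles generate a Zariski dense subgroup.

The circles are conjugate. One of them defines a grading $\fs_\bC=\bigoplus\fs^j$, where $\fs^j$ has type $(j,-j)$ and is the $j$-eigenspace of an element $E\in\fs_\bC$. Choose positive roots so that $E$ is dominant. Let $\ell(\lambda)$ be the level of the irreducible module of highest weight $\lambda$. It is additive in $\lambda$. We call $\lambda$ {\bf scalar} if the top piece is a line, that is, if $\lambda$ is orthogonal to the roots of $\fs^0$.

We say that $(\fs,E)$ is {\bf of K3 type} if $\fs=\so(V)$ for a real quadratic space $V$ of signature $(3,q)$ with $q\geq4$, and $E$ comes from a Hodge structure of weight two for which $V^{2,0}\oplus V^{0,2}$ is the complexification of a positive plane.

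\begin{prop}\label{prop_flat}
Consider an $S$-variation on $X^o$ with unipotent local monodromy, and a scalar weight $\lambda$ of $S_\bC$. Assume that the top piece of the associated variation extends to a saturated subsheaf $\Lambda$ of the canonical extension. Let $\alpha$ be a rational movable class. Then
\begin{enumerate}
\item $\deg_\alpha\Lambda\leq\langle\lambda,2\rho^\vee\rangle\tau_\alpha$;
\item $\deg_\alpha\Lambda\leq2\ell(\lambda)\tau_\alpha$ if $(\fs,E)$ is of K3 type.
\end{enumerate}
\end{prop}
Part (1) is a form of the maximality of oper polygons (cf.\ \cite{JP}). The isotropy argument in (2) is modelled on Calabi's for minimal spheres.
\begin{proof}
{\bf Proof of (1):} The HN filtrations of the canonical extensions form a tensor filtration of a fiber functor on ${\rm Rep}(S_\bC)$ over $\bC(X)$. After a field extension it is split by a rational cocharacter $\chi$ \cite{Zi}, which we may take dominant. The HN slopes attached to a representation are then the values of its weights on $\chi$.

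Suppose that $\langle\gamma_j,\chi\rangle>2\tau_\alpha$, and take a representation whose highest weight is a positive multiple of $\varpi_j$. Its first HN piece has positive slope, and all other slopes are smaller by more than $2\tau_\alpha\geq\mu_{\max}(\Omega_X(\log D))$. Hence the second fundamental form of this piece vanishes. So the piece is flat and has degree zero, a contradiction. Thus $2\tau_\alpha\rho^\vee-\chi$ is dominant, and $\deg_\alpha\Lambda\leq\langle\lambda,\chi\rangle\leq\langle\lambda,2\rho^\vee\rangle\tau_\alpha$.

{\bf Proof of (2):} We have $\lambda=a\varpi_1$ and $\ell(\lambda)=2a$, and may assume that $a>0$. The module $V$ gives a variation locally on $X^o$, and near general points of $D$ with unipotent monodromy. These glue up to sign, so tensor constructions of even degree are global. Let $\sigma$ be a local frame of $V^{2,0}$, and let $\sM$ be the saturated extension of $(V^{2,0})^{\otimes2}$. Then $\Lambda^2=\sM^a$. Suppose for a contradiction that $\deg_\alpha\sM>8\tau_\alpha$.

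We claim that $(\nabla^i\sigma,\nabla^j\sigma)=0$ for $i+j\leq4$. If these pairings vanish for $i+j<l$, then by Leibniz's rule those with $i+j=l$ agree up to sign and define an $\sO_X$-linear map $\sM\to\Omega_X(\log D)^{\otimes l}$. For $l\leq4$ this map is zero by slopes. The claim follows by induction.

Let $V_i$ be spanned by the derivatives of $\sigma$ of order $\leq i$, and put $Q(x,y)=(x,\bar y)$. By the claim $V_2$ is isotropic. If $P\subset V_2$ is $Q$-positive, so is $P\oplus\bar P$, whence $\dim P\leq1$. Therefore $Q$ is negative semidefinite on the $Q$-orthogonal complement of $\sigma$ in $V_2$.

Let $\rk V_1=t+1$ and let $\xi$ be a local frame of $\det V_1$. Both $\xi$ and its first derivatives lie in $\sigma\wedge\bigwedge^tV_2$, where $(-1)^tQ$ is positive semidefinite. So $\varphi:=(-1)^tQ(\xi,\xi)\geq0$, and by Cauchy-Schwarz $\log\varphi$ is plurisubharmonic unless $\varphi\equiv0$.

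Suppose that $\varphi\equiv0$. At a general point $V_1$ then contains a vector $x\neq0$ of type $(1,1)$ with $(x,x)=(x,\bar x)=0$. As $V^{1,1}$ is Lorentzian, we may take $x$ real, and it spans the real isotropic space $V_2\cap\bar V_2\subset V^{1,1}$. For a smooth real local choice of $x$, the derivatives $\partial x$ and $\bar\partial x$ are conjugate and both take values in $V_2$. Hence $\bC x$ is flat. By analytic continuation it has type $(1,1)$ everywhere, so all the circles preserve it. This contradicts their density.

Now $V_1/V^{2,0}=V^{2,0}\otimes\sG$ for a quotient $\sG$ of $T_X(-\log D)$ of rank $t$. The line bundle $\sM^{t+1}\otimes(\det\sG)^2$ has degree at least $(t+1)\deg_\alpha\sM-4t\tau_\alpha>0$. It maps to the canonical extension of $(\bigwedge^{t+1}V)^{\otimes2}$, so the values of $Q$ on its local frames grow at most like powers of a logarithm at general points of $D$. The logarithms of these values therefore extend plurisubharmonically across $D$. So the dual line bundle is pseudo-effective, a contradiction.
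\end{proof}

\subsection{Interior cohomology}
Write $H_!$ for the image of compactly supported cohomology in ordinary cohomology. We need the following consequence of Saito's theory.

\begin{prop}\label{prop_Saito}
Let $M$ be a projective manifold of dimension $m$. Let $M^o$ be the complement of a simple normal crossing divisor which is the support of an effective ample divisor.
\begin{enumerate}
\item Let $\bV$ be a polarizable variation of weight $w$ on $M^o$ with quasi-unipotent local monodromy. Then $H^m_!(M^o,\bV)$ has a Hodge structure of weight $w+m$, functorial in $\bV$ and compatible with tensoring by constant Hodge structures. It has $F^{p+m}=0$ if $F^p\bV=0$. Every polarization of $\bV$ induces a polarization of it by cup product.
\item Let $g:Z\to M$ be a surjective holomorphic map from a compact K\"ahler manifold of dimension $m+w$, smooth over $M^o$, and put $Z^o=g^{-1}(M^o)$. Then $H^{m+w}_!(Z^o,\bC)\simeq H^m_!(M^o,R^wg_\ast\bC)$, compatibly with the Hodge structures and, up to sign, with the intersection forms.
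\end{enumerate}
\end{prop}
\begin{proof}
The group $IH^m(M,\bV)$ has such a Hodge structure, and its primitive part is polarized \cite{Sa1,Sa2} (add the conjugate to obtain a real variation). The image of $H^m_c(M^o,\bV)$ is a Hodge substructure. It is primitive, because an ample class vanishes on $M^o$. So the form is nondegenerate on it, and it maps isomorphically to $H^m_!$. This gives (1).

The decomposition theorem for proper K\"ahler morphisms \cite{Sa3} writes the Hodge structure $H^{m+w}(Z)$ as the sum of the $IH^i(M,R^{m+w-i}g_\ast\bC)$ and of terms supported outside $M^o$. As $M^o$ is affine, only $i=m$ contributes to $H_!$. This gives (2).
\end{proof}

\section{Derivations of the cohomology of a K\"ahler manifold}
Let $\Phi$ be a connected compact K\"ahler manifold. In this section $e$ denotes its dimension. We assume that
\begin{align}\label{eq_P}
H^0(\Phi,\Omega^p_\Phi)\to\textstyle\bigwedge^pT_x^\ast\Phi\ \text{ is injective for all $p$, at some point $x\in\Phi$.}
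\end{align}
Let $\fs$ be a real simple Lie algebra of degree preserving derivations of $H^\ast(\Phi,\bR)$ which kill the classes of all analytic cycles. Assume that the Hodge circle normalizes $\fs$ and acts nontrivially on it. This defines $\fs^j$, $E$ and $\ell(\lambda)$ as above.

\begin{rmk}\label{rmk_Cartan}
Suppose that a semisimple algebra of such derivations is normalized by the Hodge circle and kills a K\"ahler class. Then it preserves the polarization of $H^\ast(\Phi)$ defined by that class. By the Hodge-Riemann relations, the involution acting by $(-1)^j$ in degree $j$ is a Cartan involution.
\end{rmk}

\begin{thm}\label{thm_Lie}
Assume that $\fs$ kills no K\"ahler class. Then $e\geq2$, and either $(\fs,E)$ is of K3 type, or
\begin{align}\label{eq_ratio}
\langle\lambda,2\rho^\vee\rangle\leq e\,\ell(\lambda)\quad\text{for every scalar weight }\lambda.
\end{align}
\end{thm}
\begin{proof}
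{\bf Step 1: The grading.} Each simple ideal $\ft$ of $\fs_\bC$ acts nontrivially on $H^2=H^2(\Phi,\bC)$ and is generated by its components of nonzero degree. Hence $H^{2,0}\neq0$ and $e\geq2$. Since $H^2$ has level two, the highest root $\wt\gamma$ of $\ft$ satisfies $\langle\wt\gamma,E\rangle\leq2$. Put $J=\{j\mid\langle\gamma_j,E\rangle>0\}$. The scalar weights of $\ft$ are generated by the $\varpi_j$ with $j\in J$.

{\bf Step 2: Ideals acting on two-forms.} Let $\fh$ be a simple ideal of $\fs^0$ which acts nontrivially on $H^{2,0}\oplus H^{0,2}$. We claim that $\cox(\fh)\leq e$.

After conjugation, $\fh$ has a closed orbit $O\subset\mathbb P(H^{2,0})$ of positive dimension. The group acts by ring automorphisms, so there is $t\geq1$ with $\sigma^t\neq0=\sigma^{t+1}$ for all $[\sigma]\in O$. By (\ref{eq_P}), $\sigma^t(x)$ is a nonzero decomposable form. We obtain a morphism $O\to{\rm Gr}(2t,\bC^e)$. It pulls back $\sO(1)$ to $\sO(t)$, so it is not constant.

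We finish by Tango's argument, as in \cite{NO}. The highest nonzero Chern classes of the two pulled back tautological bundles are effective up to sign. Their product is zero and their total codimension is at most $e$. But on a flag variety of $\fh$, two nonzero effective classes of total codimension less than $\cox(\fh)$ have nonzero product (\cite{MOS} for the classical types, \cite{HLL} for all types). This proves the claim.

{\bf Step 3: The first alternative.} Assume that every simple ideal of $\fs^0$ of rank $\geq2$ acts nontrivially on $H^{2,0}\oplus H^{0,2}$. Then all simple ideals of $\fs^0$ have $\cox\leq e$. We show that
$$\kappa:=\max_{j\in J}\ \langle\varpi_j,2\rho^\vee\rangle/\ell(\varpi_j)\leq e$$
for each $\ft$. We compute with $\langle\gamma_j,E\rangle=1$ for $j\in J$, since larger values only increase levels. Step 1 leaves the following cases.
\begin{itemize}
\item Type $A$, with two or three blocks of sizes at most $e$. For blocks $(a,b)$ we have $\kappa=\max(a,b)$. For blocks $(a,b,a')$ we have $\langle\varpi_a,2\rho^\vee\rangle=ab+aa'$ and $\ell(\varpi_a)\geq\min(a,b)+\min(a,a')$. The other node is symmetric.
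\item $\ft=\mathfrak{sp}_{2a}$ or $\so_{2a}$, with $\ft^0=\mathfrak{gl}_a$. Here $\kappa\leq a\leq e$.
\item $\ft=\so_{2a}$, with $J$ consisting of two end nodes. Here $\ft^0\supset\mathfrak{sl}_{a-1}$ and $\kappa\leq a-1\leq e$.
\item $\ft=\mathfrak{sp}_{2a+b}$, with $\ft^0=\mathfrak{gl}_a\oplus\mathfrak{sp}_b$ and $b>0$. Here $\kappa=(a+b)/2\leq e$.
\item $\ft=\so_{2a+b}$, with $\ft^0=\mathfrak{gl}_a\oplus\so_b$ and $b\neq0,2$. Put $b'=2\lfloor\frac{b-1}2\rfloor$. Then $a,b'\leq e$ and $\kappa=(a+b'+1)/2$, which exceeds $e$ only if $a=b'=e$. Suppose this happens with $e\geq3$. The only nontrivial irreducible module of level $\leq2$ is then the standard one. So $\so_b$, with $b\geq5$, acts trivially on $H^{2,0}\oplus H^{0,2}$, against our assumption. The case $a=b'=e=2$ is treated below.
\item Type $G_2$, with $J=\{2\}$. Here $\kappa=5/2$, which suffices unless $e=2$.
\item The other exceptional types, up to diagram symmetry. The last row is the largest Coxeter number of a simple ideal of $\ft^0$.
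\end{itemize}
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cccc|cccc|cc}
\ft&F_4&F_4&E_6&E_6&E_6&E_6&E_7&E_7&E_7&E_7&E_8&E_8\\ \hline
J&1&4&1&2&3&1,6&1&2&6&7&1&8\\
\kappa&\frac{11}2&4&8&\frac{11}2&5&4&\frac{17}2&7&\frac{13}2&9&\frac{23}2&\frac{29}2\\
\cox&6&6&8&6&5&6&10&7&8&12&12&18
\end{array}$$
In the two remaining cases $e=2$, $J=\{2\}$ and $\varpi_2=\wt\gamma$ has level four. A nontrivial irreducible graded submodule of $H^2$ has level two, and its top piece is a line because $h^{2,0}\leq1$ by (\ref{eq_P}). So its highest weight is a multiple of $\varpi_2$, which is impossible. This proves (\ref{eq_ratio}).

{\bf Step 4: The modules in the second alternative.} From now on let $\fh\subset\ft^0$ be a simple ideal of rank $\geq2$ which acts trivially on $H^{2,0}\oplus H^{0,2}$. Let $V$ be a nontrivial irreducible graded $\ft$-submodule of $H^2$. Then $\fh$ acts nontrivially on only one graded piece of $V$, namely $V^{1,1}$.

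Choose simple roots $\gamma$ of $\fh$ and $\gamma'=\gamma_j$, $j\in J$, which have a common neighbor in the diagram of $\fh$. They are orthogonal. Every weight $\delta$ of $V$ is orthogonal to $\gamma$ or to $\gamma'$. Otherwise $\delta$ and its reflection in $\gamma'$ would lie in different graded pieces, with neither orthogonal to $\gamma$.

This excludes the exceptional types. There every Weyl invariant quartic is a multiple of $|\xi|^4$, so $\sum_\delta\langle\delta,\xi\rangle^4$ is a positive multiple of $|\xi|^4$. For $\xi=y\gamma+z\gamma'$ the latter contains $y^2z^2$ and the former does not.

In type $A$, permuting coordinates shows that in each weight all coordinates but one are equal. In types $B,C,D$ we may assume that $\gamma$ and $\gamma'$ involve disjoint sets of coordinates: if they are the two spin nodes of $D_l$, replace one of them by $\gamma_{l-3}$. Signed permutations then show that each weight has at most one nonzero coordinate, or else the type is $D_4$ and the four coordinates have equal absolute value. So the highest weight is a multiple $a\varpi_i$ of that of the standard module or its dual, up to triality. The same condition on the weight $a\varpi_i-\gamma_i$ gives $a=1$.

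Since $\fh$ acts on only one graded piece, it is $\mathfrak{sl}_b$ with $b\geq3$, $\mathfrak{sp}_b$ with $b\geq4$, or $\so_b$ with $b\geq5$, according as $\ft$ is special linear, symplectic or orthogonal. In type $D_4$ this allows only one of the three eight dimensional modules. Thus
$$N:=\ft H^2\cap H^{1,1}=\fh H^2$$
is a sum of standard $\fh$-modules and their duals. The other simple ideals of $\fs^0$ kill $N$. This is clear for those in $\ft$. If $\fs_\bC=\ft\oplus\bar\ft$, then $\bar\ft$ preserves $N\subset H^{1,1}$, so its components of nonzero degree kill $N$, and they generate $\bar\ft$.

{\bf Step 5: The real form.} By Demailly-P\u{a}un \cite{DP}, the K\"ahler cone is a connected component of the set of real $(1,1)$-classes whose top powers are positive on all irreducible analytic subsets. So it is preserved by the connected group with Lie algebra $\fs\cap\fs^0$. Let $\fh_\bR$ be the simple ideal of $\fs\cap\fs^0$ whose complexification contains $\fh$, and let $\mathfrak k$ be a maximal compact subalgebra of it. Averaging gives a K\"ahler class $\omega$ killed by $\mathfrak k$. Write $\omega=\omega_0+w$ with $\ft\omega_0=0$ and $w\in N$. Then $\mathfrak kw=0$, and $w\neq0$ by the hypothesis of the theorem.

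If $\fh_\bR$ were a complex Lie algebra, $\mathfrak k_\bC$ would act on $N$ through all of $\fh$ and would fix no nonzero vector. So $\fh_\bR$ is a real form of $\fh$, and $\fs_\bC=\ft$. Among the symmetric subalgebras of the three classical algebras above, only $\so_{b-1}\subset\so_b$ fixes a nonzero vector of the standard module, and that vector is unique up to a scalar. Hence $\fh_\bR=\so(1,b-1)$, and $w$ generates a single real copy $V\subset H^2$ of the standard module of $\fs=\so(V)$. Normalize the quadratic form by $(w,w)=1$. Then $V^{1,1}$ has signature $(1,b-1)$.

For a one parameter group $g_y$ of Lorentz boosts, the K\"ahler classes $(g_y\omega+g_{-y}\omega)/2\cosh y$ tend to $w$. So $w$ is nef (compare \cite{DS}).

{\bf Step 6: $V^{2,0}$ is a line.} The nonzero isotropic vectors of $V_\bC$ form one orbit. So there is $t\geq1$ such that each of them satisfies $\sigma^t\neq0=\sigma^{t+1}$ in cohomology. Let $0\neq\sigma\in V^{2,0}$. Differentiating along the isotropic cone in the direction $w\perp\sigma$ gives $\sigma^tw=0$. Also $w^{2t}\neq0$. Otherwise $v^{2t}=0$ for all $v\in V_\bC$, since the multiples of the orbit of $w$ are dense. Polarization would give $\sigma^t\bar\sigma^t=0$, which is impossible for a nonzero holomorphic form $\sigma^t$.

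Take nonzero $\sigma_1,\sigma_2\in V^{2,0}$. The forms $\phi_i=\sigma_i^t$ are pointwise decomposable. Suppose that they are not pointwise proportional. Then $2t<e$, and on some closed ball they do not vanish and $\ker\phi_1+\ker\phi_2$ has constant rank greater than $e-2t$.

Write $\omega$ also for a K\"ahler form in its class. By Yau's theorem \cite{Yau} there are K\"ahler forms $\omega_\epsilon\in w+\epsilon\omega$ with $\omega_\epsilon^e=c_\epsilon\omega^e$ for constants $c_\epsilon$. As $w$ is nef and $w^{2t}\neq0$, we have $c_\epsilon\gtrsim\epsilon^{e-2t}$. On the other hand
$$\int_\Phi\omega_\epsilon\wedge\omega^{e-1}=O(1),\qquad\int_\Phi\omega_\epsilon\wedge\phi_i\wedge\bar\phi_i\wedge\omega^{e-2t-1}=O(\epsilon).$$
The last integrand is a constant multiple of $|\phi_i|^2\,{\rm tr}_\omega(\omega_\epsilon|_{\ker\phi_i})\,\omega^e$. So at some point of the ball, depending on $\epsilon$, the form $\omega_\epsilon$ is $O(1)$, and is $O(\epsilon)$ on $\ker\phi_1+\ker\phi_2$. Hadamard's inequality gives $c_\epsilon=O(\epsilon^{e-2t+1})$, a contradiction.

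By (\ref{eq_P}), the morphism $[\sigma]\mapsto[\sigma^t]$ on $\mathbb P(V^{2,0})$ is therefore constant. It pulls back $\sO(1)$ to $\sO(t)$, so $\dim V^{2,0}=1$.

Finally, $\so(w^\perp)$ kills $\omega$. By Remark \ref{rmk_Cartan}, the quadratic form has opposite signs on the real points of $V^{1,1}\cap w^\perp$ and of $V^{2,0}\oplus V^{0,2}$. Hence $V$ has signature $(3,b-1)$ and $(\fs,E)$ is of K3 type.
\end{proof}

\section{The Viehweg-Zuo construction without a polarization}
\subsection{Setting}\label{sec_setting}
Let $f$ and $c$ be as in Theorem \ref{thm_main}. Fix a strictly semistable reduction $\wt f:\wt Y\to\wt X$ in codimension one (\S\ref{sec_ss}), and put $\sE=\wt f_\ast(\omega_{\wt Y/\wt X}^{\otimes k})$. Let $\wt\pi:B\to\wt X$ be a surjective morphism from a smooth projective variety. Let $\pi:B\to X$ be the composite, and put $B^o=\pi^{-1}(X^o)$. A prime divisor on $B$ is {\bf exceptional} if its image in $X$ has codimension $\geq2$. We fix the following data.
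\begin{itemize}
\item A rational movable class $\beta$ on $B$ which vanishes on the exceptional divisors.
\item A line bundle $A$ on $B$ and a nonzero rational map $s:A\dashrightarrow\wt\pi^\ast\sE$, regular at the general point of every non-exceptional prime divisor.
\end{itemize}

\begin{thm}[A meta Arakelov inequality]\label{thm_meta}
Put $\tau=\tau_\beta(\pi^\ast\Omega_X(\log D))$. Then $A\cdot\beta\leq2kc\,\tau$.
\end{thm}
The rest of the section proves this theorem. We may replace $B$ by any generically finite cover. In particular we may assume that $A=L^k$ for a line bundle $L$.

\subsection{The cyclic cover and its algebraic reduction}\label{sec_reduction}
On a component of $\wt Y\times_{\wt X}B$ which dominates $B$ and on which $s\neq0$, extract a $k$-th root of $s$ and resolve a component of the resulting cover. We get a compact manifold $Z$ over $B$, a projective morphism $\nu:Z\to\wt Y$, and a meromorphic section $u$ of $\nu^\ast\omega_{\wt Y/\wt X}\otimes L^{-1}$ with $u^k=s$. After blowing up, $Z\to B$ factors as
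$$Z\stackrel g\longrightarrow M\stackrel p\longrightarrow B,$$
where $M$ is a projective manifold with the same meromorphic functions as $Z$, and $g$ has connected fibers. Let $\Phi$ be a general fiber of $g$, and put $e'=\dim\Phi$ and $m=n-e'$. Since $a(Z)\geq a(Y)+\dim B-\dim X$, we have $e'\leq e$.

The fiber $\Phi$ satisfies (\ref{eq_P}). Indeed, $g_\ast\Omega^j_{Z/M}$ is algebraic, so it has rational sections which restrict to a basis of $H^0(\Phi,\Omega^j_\Phi)$. If they were pointwise dependent on $Z$, Cramer's rule would give a relation with coefficients meromorphic on $Z$. These coefficients come from $M$, a contradiction. As $u\neq0$, it follows that $h^{e',0}(\Phi)=1$.

Replace $B$ by a resolution of the Stein factorization of $p$. After further modifications there are dense Zariski open subsets $B'\subset B^o$ and $M^o\subset p^{-1}(B')$ with the following properties.
\begin{itemize}
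\item $B\backslash B'$ is a simple normal crossing divisor, $\pi$ is smooth on $B'$, and $u$ is holomorphic over $B'$.
\item $p$ and $pg$ are smooth over $B'$ with connected fibers. The maps $Z_b\to Y_{\pi(b)}$ are projective and generically finite, so each $Z_b$ is K\"ahler.
\item For $b\in B'$, the map $Z_b\to M_b\supset M^o_b$ is as in Proposition \ref{prop_Saito}. The pairs $(M_b,M_b^o)$ and $(Z_b,Z^o_b)$ are topologically locally trivial over $B'$.
\end{itemize}

Take $\Phi$ over a very general point of $M^o$. Let $G\subset{\rm Aut}\,H^\ast(\Phi,\bR)$ be the smallest real algebraic group containing the monodromy of $M^o$ and the Hodge circles of all fibers, transported along all paths. The circles generate a connected normal subgroup $G_1$. Since $\Phi$ is very general, $G_1$ fixes its rational Hodge classes, in particular its cycle classes.

Finite \'etale covers of $M^o$ and generically finite covers of $B$ do not change $\Phi$, and the properties above can be restored afterwards. So we may assume that $G$ is connected and that the monodromy lies in $G(\bR)^0$. We may also assume that $\pi^\ast R^2f_\ast\bZ$ and $R^n(pg)_\ast\bZ$, modulo torsion, are trivial modulo $3$ on $B'$. Local monodromy is quasi-unipotent for any proper holomorphic map, so for these systems it is unipotent.

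\subsection{The tensor decomposition}
Choose a Levi subgroup of $G$ containing the Hodge circle of $\Phi$. Call a simple ideal of its Lie algebra {\bf unpolarized} if the circle acts nontrivially on it and it kills no K\"ahler class of $\Phi$. Let $\fs_1,\dots,\fs_l$ be these ideals. They lie in ${\rm Lie}(G_1)$, so Theorem \ref{thm_Lie} applies to them. Let $S=\prod S_i$ be the corresponding adjoint quotient of $G$. The group $G_1$ maps onto $S$.

\begin{lem}\label{lem_descent}
The $S$-variation on $M^o$ is pulled back from an $S$-variation with unipotent local monodromy on a finite \'etale cover $X_1^o$ of $X^o$, through which $B^o\to X^o$ factors. If $f$ is polarized, then $S$ is trivial.
\end{lem}
\begin{proof}
Let $x\in X^o$ be the image of $\Phi$, and let $I$ be the image of $H^2(Y_x,\bR)$ in $H^2(\Phi,\bR)$. It is a $G$-submodule. Since $\Phi\to Y_x$ is projective, $\Phi$ has K\"ahler classes $\nu^\ast\omega+\epsilon\eta$, where $\omega$ is any K\"ahler class on $Y_x$ and $\eta$ is the class of a relatively ample line bundle. Each $\fs_i$ kills $\eta$, so it does not kill $\nu^\ast\omega$. If $f$ is polarized, we can choose $\nu^\ast\omega$ fixed by $G_1$, and thus $l=0$.

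In general the kernel of $G\to GL(I)$ is a normal subgroup whose Lie algebra contains no $\fs_i$. Hence it maps trivially to the adjoint group $S$. So $S$ is a quotient of the image $G_I$ of $G$ in $GL(I)$.

Let $X_1^o$ correspond to the image of $\pi_1(M^o)$ in $\pi_1(X^o)$. This subgroup has finite index and equals the image of $\pi_1(B^o)$. On $X_1^o$ the space $I$ defines a quotient local system of $R^2f_\ast\bR$. On the dense image of $M^o$ it is a quotient variation with circles in $G_I$. By continuity this holds everywhere.
\end{proof}

Let $Q$ be the hermitian intersection form on $H^{e'}(\Phi,\bC)$, positive on the line $H^{e',0}$. Let $H'$ be the $G$-submodule generated by this line, and let $H''$ be the radical of $Q|_{H'}$. A proper submodule of $H'$ has no $(e',0)$-part. It is therefore orthogonal to $H^{e',0}$, hence to $H'$. So $V:=H'/H''$ is irreducible, and
$$(V,Q)=(V_0,Q_0)\otimes(T,Q_T).$$
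Here $T$ is an irreducible module of $\bigoplus\fs_i$ with scalar highest weight $\sum\lambda_i$, the remaining ideals act on $V_0$, and both forms are invariant and positive on the top pieces.

The form $Q_0$ is a polarization. Indeed, a simple ideal on which the circle acts trivially kills the top line, and so acts trivially on $V$. Each of the other remaining simple ideals kills a K\"ahler class. By Remark \ref{rmk_Cartan}, after changing its sign on every second Hodge piece, $Q_0$ is invariant under a compact form which acts irreducibly. Hence it is then definite. The same holds at every point of $M^o$, since all circles are conjugate under $G(\bR)^0$.

Let $\bV$ be the variation on $M^o$ defined by $V$, and put $\bU_b=H^m_!(M_b^o,\bV)$.

\begin{lem}\label{lem_tensor}
Notations as above.
\begin{enumerate}
\item The $\bU_b$ form a variation $\bU$ on $B'$. It is a quotient of a subvariation of $R^n(pg)_\ast\bC$ containing $u$. The intersection form $Q$ descends to $\bU$, and the image of $u$ is nonzero.
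\item Let $\Delta\subset B^o$ be a ball. On $\Delta\cap B'$ we have $(\bU,Q)=(\bU_0,Q_0)\otimes(\bT,Q_T)$, where $\bU_0$ is polarized by $Q_0$ and $\bT$ is the variation on all of $\Delta$ defined by $T$.
\item For some $N\geq1$, the variations $\bU_0^{\otimes N}$ and $\bT^{\otimes N}$ glue on $B'$ and $B^o$ respectively, and have unipotent local monodromy.
\end{enumerate}
\end{lem}
\begin{proof}
The image of $H^n_c(Z_b^o)$ in $H^n(Z_b)$ is a subvariation. It contains $H^{n,0}(Z_b)$, because $F^nH^n(Z_b\backslash Z_b^o)=0$ by dimension. Its quotient $H^n_!(Z_b^o)$ equals $H^m_!(M^o_b,R^{e'}g_\ast\bC)$ by Proposition \ref{prop_Saito}. On $M_b^o$ the variation $R^{e'}g_\ast\bC$ is polarizable, as $Z_b$ is K\"ahler. So the filtration $H''\subset H'\subset H^{e'}$ splits there. Of its three graded pieces only $\bV$ has $F^{e'}\neq0$, so only $\bV$ contributes to $F^n$. This gives (1).

By Lemma \ref{lem_descent}, $\End(T)$ defines a variation of algebras on $B^o$, whose pullback acts on $\bV$. On $\Delta$ it equals $\End(\bT)$, where we give $\bT$ weight $0$ and top type $(0,0)$. Over $\Delta\cap B'$ we get $\bV=\bV_0\otimes p^\ast\bT$ with $\bV_0={\rm Hom}_{\End(T)}(p^\ast\bT,\bV)$, and $\bV_0$ is polarized by the flat form $Q_0$. Put $\bU_{0,b}=H^m_!(M_b^o,\bV_0)$. Proposition \ref{prop_Saito} gives the decomposition and the polarization. Moreover $\bU_0={\rm Hom}_{\End(T)}(\bT,\bU)$ is a variation. This gives (2).

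Let $N$ be the order of the center of the simply connected cover of $S_\bC$. Then $T^{\otimes N}$ is a representation of $S_\bC$, which gives the gluing. Unipotence follows from Lemma \ref{lem_descent} and from $\bU_0^{\otimes N}\subset{\rm Hom}(\bT^{\otimes N},\bU^{\otimes N})$.
\end{proof}

\subsection{The estimate over $X^o$}
The cyclic cover may degenerate over $B^o\backslash B'$. The next lemma shows that this causes no poles. It is a metric form of the comparison of Viehweg-Zuo \cite{VZ1} (see also \cite[\S3.2]{Sh1}).

Let $\Delta$ be a small ball around a point of $B^o$ at which $s$ is regular. Trivialize $L$ on $\Delta$, choose a frame $w$ of the top piece of $\bT$, and write $u=u_0\otimes w$.

\begin{lem}\label{lem_estimate}
There is a constant $C$ such that the Hodge norm of $\bU_0$ satisfies $\|\theta_v^ju_0\|\leq C|\pi_\ast v|^j$ for all $j\geq0$ and all tangent vectors $v$ of $\Delta\cap B'$.
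\end{lem}
\begin{proof}
By Kodaira-Spencer stability the fibers $Y_x$ carry, locally in $x$, a smooth family of K\"ahler forms $\omega_x$. We do not need their classes to be flat. A smooth splitting of $df$ gives Dolbeault representatives $K_v$ of the Kodaira-Spencer classes of $\pi_\ast v$, with $|K_v|\lesssim|\pi_\ast v|$.

Contraction with $u$ followed by pullback defines maps $\nu^\ast\bigwedge^jT_{Y_x}\to\Omega_{Z_b}^{n-j}$, where $x=\pi(b)$. They come from morphisms between the relative cotangent sequences, so they intertwine the product with $[K_v]$ and $\theta_v$, up to sign. Hence $\theta^j_vu\in H^{n-j,j}(Z_b)$ has the Dolbeault representative $a_j=\pm\nu^\ast(K_v^j\lrcorner\,u)$.

Choose a K\"ahler form $\omega'=\nu^\ast\omega_x+\epsilon\omega_{Z_b}$, with $\epsilon>0$ so small that its volume is bounded independently of $b$. As $\omega'\geq\nu^\ast\omega_x$ and $s$ is bounded, we have $|a_j|_{\omega'}\lesssim|\pi_\ast v|^j$ pointwise. The intersection form is bounded by the $L^2$ norm of the harmonic representative, and this representative minimizes the norm in its Dolbeault class. Therefore
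$$|Q(\theta_v^ju,\theta_v^ju)|\lesssim|\pi_\ast v|^{2j}.$$
The terms of $\theta_v^ju=\sum_i\binom ji\theta_v^{j-i}u_0\otimes\theta_v^iw$ are mutually orthogonal. Thus
$$Q(\theta_v^ju,\theta_v^ju)=\sum_i\pm\binom ji^2\|\theta_v^{j-i}u_0\|^2\,Q_T(\theta_v^iw,\theta_v^iw).$$
By Lemma \ref{lem_descent}, $Q_T(w,w)$ is bounded below by a positive constant and $|Q_T(\theta_v^iw,\theta_v^iw)|\lesssim|\pi_\ast v|^{2i}$. The lemma follows by induction on $j$.
\end{proof}

\subsection{Final proof}
\begin{proof}[Proof of Theorem \ref{thm_meta}]
{\bf Step 1: Extension to the boundary.} For a proper map to a disc with normal crossing special fiber, the relative logarithmic de Rham complex computes the Deligne extension with residues in $[0,1)$. This result of Steenbrink \cite[\S2]{St} uses no K\"ahler hypothesis. Apply it to resolutions of $Z$ over general discs transversal to $B\backslash B'$. It shows that $u$ is a meromorphic map from $L$ to the canonical extension of $\bU$.

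Let $P\subset B$ be a prime divisor dominating a component of $D$. Over its general point, $\omega_{\wt Y/\wt X}$ is the sheaf of relative logarithmic $n$-forms. So $s$ pulls back to a logarithmic pluriform, and its root $u$ is logarithmic. Hence $u$ is regular at the general point of $P$.

The section $u^{\otimes N}$ of $\bU_0^{\otimes N}\otimes\bT^{\otimes N}$ is meromorphic and decomposable. So the top piece of $\bT^{\otimes N}$ extends to a saturated line subsheaf $\Lambda$ of the canonical extension. Put $L_0=L^N\otimes\Lambda^{-1}$. Then $u_0^{\otimes N}$ is a nonzero meromorphic map from $L_0$ to the top piece of the logarithmic Higgs bundle $\mathscr H$ of $\bU_0^{\otimes N}$. It is regular at the general point of each $P$ as above.

{\bf Step 2: The unpolarized factor.} Let $(X_1,D_1)$ be a log smooth compactification of $X_1^o$ over $X$. After blowing up, $B$ maps to $X_1$. Let $\alpha_1$ be the pushforward of $\beta$. At general points of non-exceptional divisors, $\Omega_{X_1}(\log D_1)$ pulls back to $\pi^\ast\Omega_X(\log D)$. Thus $\tau_{\alpha_1}(\Omega_{X_1}(\log D_1))\leq\tau$.

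Up to exceptional divisors, $\Lambda$ is the pullback of $\bigotimes\Lambda_i$, where $\Lambda_i$ is the saturated extension to $X_1$ of the top piece for the weight $N\lambda_i$. These pieces are algebraic because their pullbacks to $B$ are. Proposition \ref{prop_flat} and Theorem \ref{thm_Lie} now give, in both alternatives,
\begin{align}\label{eq_Lambda}
\deg_\beta\Lambda\leq Ne'\ell(T)\,\tau.
\end{align}

{\bf Step 3: The polarized factor.} Put $\sT=\pi^\ast T_X(-\log D)$ and $\ell_0=N\ell(\bU_0)$. By Lemma \ref{lem_estimate}, the polynomial $v\mapsto\theta_v^j(u_0^{\otimes N})$ is bounded on the fibers of $\pi_\ast$, so it depends only on $\pi_\ast v$. On $B'$ we obtain a map
$$L_0\otimes\Sym^\bullet\sT\to\mathscr H$$
with $\theta$-stable image. Its kernel is given by a proper graded ideal containing all degrees greater than $\ell_0$.

This map is regular at the general point of each non-exceptional divisor. For divisors meeting $B^o$ this follows from Lemma \ref{lem_estimate}. For $P$ as in Step 1 it holds because $T_B(-\log P)\to\sT$ is surjective at the general point of $P$. Let $\mathscr R$ be the quotient of $\Sym^\bullet\sT$ by the saturated ideal. By \S\ref{sec_conv} we get $\deg_\beta L_0\leq-\mu_\beta(\mathscr R)$.

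We finish with a weighted form of the Hilbert function argument of \cite{Xu,Pf}. Let $\mu_1\geq\dots\geq\mu_d$ be the HN slopes of $\sT^\vee$. The HN filtration of $\sT$ induces a multiplicative filtration of $\Sym^\bullet\sT$ by multidegree, ordered lexicographically, with semistable graded pieces. Pass to the associated graded ideal and then, at the generic point, to a monomial initial ideal. The exponents $(m_1,\dots,m_d)$ of the remaining monomials form a set of $\rk\mathscr R$ elements which is closed under lowering an exponent. Semistability gives
$$-\mu_\beta(\mathscr R)\leq\sum_{i=1}^d\bar m_i\mu_i,$$
where a bar denotes the average over this set.

Put $m_0=\ell_0-\sum_{i\geq1}m_i$. If the other exponents are fixed, $m_i$ runs through an interval $0,\dots,a$, and $m_0\geq a-m_i$. Hence $\bar m_i\leq\bar m_0$, and
$$\sum_{i=1}^d\bar m_i\mu_i-\ell_0\tau=\sum_{i=1}^d\bar m_i(\mu_i-\tau)-\bar m_0\tau\leq\bar m_0\Big(\sum_{\mu_i>\tau}(\mu_i-\tau)-\tau\Big)\leq0$$
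by the definition of $\tau$. Therefore
\begin{align}\label{eq_L0}
\deg_\beta L_0\leq N\ell(\bU_0)\,\tau.
\end{align}

{\bf Step 4: Counting levels.} We have $\ell(\bU_0)+\ell(T)=\ell(\bU)\leq n$ and $\ell(T)\leq\ell(V)\leq e'$. Adding (\ref{eq_Lambda}) and (\ref{eq_L0}) gives
$$\deg_\beta L\leq\big(n+(e'-1)\ell(T)\big)\tau\leq\big(n+e(e-1)\big)\tau.$$
If $f$ is polarized, then $\ell(T)=0$ by Lemma \ref{lem_descent}. In both cases $\deg_\beta L\leq2c\,\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}
\subsection{Semistable reduction and reduction to rank one}\label{sec_ss}
We follow \cite[\S4]{Sh1}. Blow up $Y$ over $D$ so that $f^{-1}(D)$ has simple normal crossings. The {\bf ramified divisor} $R_f$ is the sum of the components of $D$ over whose general point the fiber is not reduced. A {\bf strictly semistable reduction in codimension one} consists of a finite cover $\psi:\wt X\to X$ by a projective manifold and a resolution $\wt f:\wt Y\to\wt X$ of the main component of the base change. The resolution is an isomorphism over $\psi^{-1}(X^o)$, and $\wt f$ is semistable with reduced fibers outside a subset of codimension two in $\wt X$. Such reductions exist, and pullback of logarithmic forms gives an inclusion
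\begin{align}\label{eq_ss}
\psi^\ast\big(f_\ast(\omega_{Y/X}^{\otimes k})\otimes\sO_X(-kR_f)\big)\subset\sE=\wt f_\ast(\omega_{\wt Y/\wt X}^{\otimes k})
\end{align}
in codimension one \cite[Proposition 4.4 and Lemma 4.5]{Sh1}.

The usual reduction to rank one by fiber products would lose too much, because $c$ is quadratic in $e$. We use a projective bundle instead.

\begin{prop}\label{prop_mumax}
If $\sE\neq0$, then $\mu_{\alpha,\max}(\sE)\leq2kc\,\tau_\alpha$ for every rational movable class $\alpha$ on $X$.
\end{prop}
\begin{proof}
Let $X'\to\wt X$ be a smooth birational model on which the maximal destabilizing subsheaf of $\sE$ becomes a vector bundle $\sG$. It is semistable for the pulled back class, still denoted by $\alpha$. Let $q:B\to X'$ be the bundle of lines in $\sG$, with tautological subbundle $A$. Define a numerical curve class $\beta$ on $B$ by
$$q^\ast\sM\cdot\beta=\sM\cdot\alpha\quad(\sM\in{\rm Pic}\,X'),\qquad A\cdot\beta=\mu_\alpha(\sG).$$
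Let $\sF$ be a reflexive semistable sheaf on $X'$. Every line subsheaf of $q^\ast\sF$ can be written as $A^a\otimes q^\ast\sM$ with $a\geq0$. It gives a nonzero map $\sM\to\sF\otimes\Sym^a\sG^\vee$. So its $\beta$-degree $a\mu_\alpha(\sG)+\sM\cdot\alpha$ is at most $\mu_\alpha(\sF)$.

Taking $\sF=\sO$ shows that $\beta$ is movable. Taking exterior powers shows that $q^\ast$ preserves semistability, so $\tau_\beta(\pi^\ast\Omega_X(\log D))=\tau_\alpha$. The exceptional divisors of $B$ are pulled back from those of $X'\to\wt X$, and have degree zero. Theorem \ref{thm_meta} applies to $A\dashrightarrow\wt\pi^\ast\sE$ and gives the result.
\end{proof}

\subsection{Arakelov inequalities}
For rational $\alpha$, (\ref{eq_ss}) and Proposition \ref{prop_mumax} give
$$\mu_\alpha(W)\leq r\,\mu_{\alpha,\max}\big(f_\ast(\omega_{Y/X}^{\otimes k})\big)\leq rk\,(2c\,\tau_\alpha+R_f\cdot\alpha).$$
The function $\alpha\mapsto\tau_\alpha$ is a finite valued supremum of linear functions. So it is subadditive, and continuous on the interior of the movable cone. Hence (\ref{eq_tau}) extends to the interior. It extends to the boundary because $\tau_{\alpha+\epsilon\alpha_0}\leq\tau_\alpha+\epsilon\tau_{\alpha_0}$ for $\alpha_0$ in the interior.

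We use the theorem of Campana-P\u{a}un \cite[Theorems 1.2 and 1.3]{CP}: if $(X,D')$ is log smooth with rational coefficients in $[0,1]$ and $K_X+D'$ is pseudo-effective, then every quotient of the orbifold cotangent bundle has nonnegative degree on the movable classes of $X$. If $D'\geq D$, that bundle contains the pullback of $\Omega_X(\log D)$, and so
\begin{align}\label{eq_CP}
2\tau_\alpha\leq(K_X+D')\cdot\alpha.
\end{align}
With $D'=D$ this gives (\ref{eq_K}).

\subsection{Hyperbolicity}
We adapt the argument of \cite[Theorem 7.11]{CP}. Let $H$ be ample on $X$. Since $\det\sE$ is big, Proposition \ref{prop_mumax} gives a rational $\epsilon>0$ such that $2\tau_\alpha\geq\epsilon H\cdot\alpha$ for all rational movable $\alpha$. Suppose that $K_X+D+tH$ is pseudo-effective, with $t\geq0$ rational. Apply (\ref{eq_CP}) to $D'=D+\frac tjH_j$, where $H_j\in|jH|$ is general and $j\gg0$. It shows that $K_X+D+(t-\epsilon)H$ is pseudo-effective. Starting from a large multiple of $\epsilon$ and iterating, we find that $K_X+D-\epsilon H$ is pseudo-effective. So $K_X+D$ is big. This completes the proof of Theorem \ref{thm_main}.\qed

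\section{Examples: unpolarized families over Shimura curves}
We prove Theorem \ref{thm_examples}. Let $\Gamma\subset SL_2(\bR)$ be a torsion free arithmetic group in an indefinite division quaternion algebra over $\mathbb Q$. The quotient $C=\Gamma\backslash\mathbb H$ of the upper half plane is compact. It carries a projective Kuga family of abelian surfaces whose Hodge line bundle has degree $\deg K_C$.

The representation $V_j=\Sym^{2j}\bR^2$ is the space of harmonic polynomials of degree $j$ on the trace zero quaternions. So it has a $\Gamma$-stable lattice. It underlies a variation of weight $2j$ on $C$ with Hodge bundles $V_j^{j+i,j-i}=\omega_C^{\otimes i}$, $|i|\leq j$. The middle bundle has a real $SL_2(\bR)$-equivariant frame $\varepsilon$.

\subsection{Complex tori}
Let $j\geq2$ and $H=V_{j-1}\oplus\bR$, which has rank $2j$. The coefficient of $\varepsilon$ is a holomorphic map $\varphi:F^{j-1}V_{j-1}\to\sO_C$. Put
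$$F=\{(x,\sqrt{-1}\,\varphi(x))\mid x\in F^{j-1}V_{j-1}\}\subset H\otimes\sO_C.$$
This is a holomorphic subbundle of rank $j$. If $(x,y)\in F\cap\bar F$, then $x=a\varepsilon$ and $y=\sqrt{-1}a=-\sqrt{-1}a$. Hence $F\cap\bar F=0$, and $Y=F^\vee/H_\bZ^\vee$ is a smooth family of $j$-dimensional complex tori over $C$. It satisfies
$$\deg f_\ast\omega_{Y/C}=\deg F=\binom j2\deg K_C.$$
Take the fiber product with $\lfloor\frac{n-j}2\rfloor$ Kuga families, and with a constant elliptic curve if $n-j$ is odd. The result maps onto a projective manifold with $j$-dimensional fibers, so $e\leq j$. This proves Theorem \ref{thm_examples}-(2).

\subsection{K3 surfaces}
The invariant quadratic form on $V_2$ has signature $(3,2)$, and is positive on $\varepsilon$ and on the real plane underlying $V_2^{4,0}\oplus V_2^{0,4}$. Scale it so that the lattice is even and has no vector of square $-2$. By \cite[Theorem 1.12.4]{Ni} the lattice embeds primitively into the K3 lattice $\Lambda_{K3}$. After passing to a subgroup of finite index, $\Gamma$ acts on $\Lambda_{K3}$, trivially on $V_2^\perp$. The lines $\bC\sigma_z=V_{2,z}^{4,0}$, $z\in\mathbb H$, define an equivariant holomorphic map to the period domain of K3 surfaces.

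Put $\kappa_z=\varepsilon_z+v$ with $v\in V_2^\perp$ real and small. Then $\kappa_z\perp\sigma_z$ and $\kappa_z^2>0$. For very general $v$, no root $\delta\in\Lambda_{K3}$ is orthogonal to both $\sigma_z$ and $\kappa_z$ for any $z$. To see this, write $\delta=\delta_1+\delta_2\in V_2\oplus V_2^\perp$, and note that $\delta_2\neq0$. If $\delta_1=0$, it suffices that $(v,\delta_2)\neq0$. If $\delta_1\neq0$, then $(\sigma_z,\delta)$ vanishes for only finitely many $z$, and each of them excludes one affine hyperplane of vectors $v$.

By the Torelli theorem and the surjectivity of the refined period map \cite[VIII.12 and VIII.14]{BHPV}, there is a unique marked K3 surface with period $\sigma_z$ and K\"ahler class $\kappa_z$, and it depends continuously on $z$. The fine moduli space of marked K3 surfaces is \'etale over the period domain. So these surfaces form an equivariant holomorphic family over $\mathbb H$. Its quotient is a smooth family $f:Y\to C$ of K3 surfaces with $f_\ast\omega_{Y/C}=\omega_C^{\otimes2}$.

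The fiber product with $\frac{n-2}2$ Kuga families has $e\leq2$ and $\deg f_\ast\omega_{Y/C}=(\frac n2+1)\deg K_C$. Theorem \ref{thm_main} forces $e=2$. This proves Theorem \ref{thm_examples}-(1).\qed

\begin{rmk}\label{rmk_gap}
The subbundle $F^e\subset\Sym^{2e-1}\bR^2\otimes\sO_C$ is transversal to its conjugate and has degree exactly $\frac{e^2}2\deg K_C$. With an invariant lattice it would give equality in (\ref{eq_K}) for $n=e$. There is no such lattice for the groups $\Gamma$ above. There is one for modular curves, but for $e\geq2$ the resulting tori do not extend to a proper family over the cusps, since the monodromy on $H^1$ has Jordan blocks of size greater than two. The exact optimal constant for $e\geq3$ remains open.
\end{rmk}

\end{document}
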